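\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfe}{Definition}[section]
\newtheorem{theo}[dfe]{Theorem}
\newtheorem{pro}[dfe]{Proposition}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\hbox{\rule[-2pt]{3pt}{6pt}}\medskip}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\z}{\boldsymbol z}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\tp}{{}^t\!}

\title{Euclidean designs with few distances on each sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delsarte-Goethals-Seidel (1977) attached association schemes to spherical designs with few distances. Bannai-Bannai (2009) found analogous conditions under which a Euclidean $t$-design on $p$ concentric spheres carries a coherent configuration. We show that in dimension $n\geq3$ their conditions force $p\leq2$. For $p=2$ and $t=2e\geq4$ we remove the hypothesis on the weight and, apart from two exceptional cardinalities, the hypothesis on the inner products between different spheres. As the main application, we prove that the only Euclidean $6$-design on two concentric spheres with $n\geq3$ and at most three distances on each sphere is the known design of $2300$ points in $\mathbb R^{22}$. This completes the classification of tight Euclidean $6$-designs on two concentric spheres. We also prove that for every $n\geq7$ the tight Euclidean $4$-designs on two concentric spheres are central projections of tight spherical $5$-designs, and we exclude half of the family of feasible parameters found by Bannai-Bannai.
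\end{abstract}

\section{Introduction}

The theory of spherical designs goes back to Delsarte-Goethals-Seidel \cite{DGS}, who proved that an $s$-distance $t$-design with $t\geq2s-2$ is an association scheme. Neumaier-Seidel \cite{NS} allowed weights and several concentric spheres, and so obtained Euclidean designs. Bannai-Bannai \cite{BB} showed that Higman's coherent configurations \cite{H} take the place of association schemes in this setting (see also Suda \cite{Su}), and began to classify the case of strength $4$ on two spheres. In this paper we weaken the hypotheses of their theorem, strengthen its conclusion, and apply the result to strengths $4$ and $6$.

We begin with notation. Throughout the paper $n\geq3$, $X\subset\mathbb R^n$ is finite, and $w$ is a positive function on $X$. Adding or deleting the origin does not affect the design property, so \emph{we always assume $0\notin X$}. Let $S_1,\dots,S_p$ be the spheres centered at the origin which meet $X$, let $r_i$ be the radius of $S_i$, and let $S=\cup_iS_i$. We call $X_i=X\cap S_i$ a layer, and put $N_i=|X_i|$ and $w(X_i)=\sum_{\x\in X_i}w(\x)$. Two weighted sets are called similar if they differ by a similarity fixing the origin and a constant factor in the weight.

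\begin{dfe}[\cite{NS}]\label{def}
$(X,w)$ is a Euclidean $t$-design if every polynomial $f$ of degree at most $t$ satisfies
$$\sum_{\x\in X}w(\x)f(\x)=\sum_{i=1}^p\frac{w(X_i)}{|S_i|}\int_{S_i}f.$$
\end{dfe}

Let $h_l$ be the dimension of the space of homogeneous harmonic polynomials of degree $l$, and let $\mathcal P_e(S)$ be the space of polynomial functions of degree at most $e$ on $S$. A Euclidean $2e$-design satisfies $|X|\geq\dim\mathcal P_e(S)$ \cite{DS}, and it is called tight if equality holds. For $p=2$ we have
$$\dim\mathcal P_e(S)=2(h_0+\dots+h_{e-2})+h_{e-1}+h_e,$$
which equals $\binom{n+e}{e}$ for $e=2,3$. Let $s_{\lambda,\mu}$ be the cardinality of
$$A(X_\lambda,X_\mu)=\{\x\cdot\y/(r_\lambda r_\mu)\mid \x\in X_\lambda,\ \y\in X_\mu,\ \x\neq\y\}.$$
A tight $2e$-design has $s_{\lambda,\lambda}\leq e$ \cite[Lemma 1.10]{BB4}. Our starting point is the following theorem.

\begin{theo}[{\cite[Theorem 1.4]{BB}}]\label{BBth}
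Let $(X,w)$ be a Euclidean $t$-design with $w$ constant on each layer. Then $X$ is a coherent configuration if one of the following holds for all $\lambda,\nu,\mu$.
\begin{enumerate}
\item[(1)] $s_{\lambda,\nu}+s_{\nu,\mu}\leq t-2(p-2)$.
\item[(2)] $X$ is antipodal and $s_{\lambda,\nu}+s_{\nu,\mu}-\delta_{\lambda,\nu}-\delta_{\nu,\mu}\leq t-2(p-2)$.
\end{enumerate}
\end{theo}

We now state our main theorems.

\begin{theo}\label{th:p}
If a Euclidean $t$-design, with an arbitrary weight, satisfies {\rm(1)} or {\rm(2)} of Theorem \ref{BBth}, then $p\leq2$.
\end{theo}
{\bf Remark:} This fails for $n=2$, as the unions of regular polygons in \cite{Baj} show.

\begin{theo}\label{th:two}
Let $e\geq2$, and let $(X,w)$ be a Euclidean $2e$-design on two concentric spheres with $s_{1,1},s_{2,2}\leq e$. Then $w$ is constant on each layer, and one of the following holds.
\begin{enumerate}
\item[(I)] $(X,w)$ is tight.
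\item[(II)] Both layers are spherical $(2e-1)$-designs, and $|X|=\dim\mathcal P_e(S)+h_{e-1}$.
\item[(III)] $s_{1,2}>e$, and $N_1=N_2$ equals $\sum_{l\leq e}h_l$ or $\sum_{l\leq e}h_l-h_{e-1}$.
\end{enumerate}
In cases {\rm(I)} and {\rm(II)} we have $s_{1,2}\leq e$, and $X$ is a coherent configuration.
\end{theo}
{\bf Remark:} Case (III) cannot be omitted. Two tight spherical $4$-designs in general relative position give an example which is not coherent.\medskip

Let $Z\subset\mathbb R^{n+1}$ be a finite set of vectors of equal length, and let $\bv$ satisfy $\z\cdot\bv>0$ for all $\z\in Z$. The central projection $X(Z,\bv)$ is the weighted set in $\bv^\perp\cong\mathbb R^n$ which consists of the points $\z/(\z\cdot\bv)-\bv/\|\bv\|^2$ with the weights $(\z\cdot\bv)^4$.

\begin{theo}\label{th:4}
Let $n\geq7$. A weighted set on two concentric spheres in $\mathbb R^n$ is a tight Euclidean $4$-design if and only if it is similar to some $X(Z,\bv)$, where $Z\cup(-Z)$ is a tight spherical $5$-design and $\z\cdot\bv$ takes exactly two values on $Z$.

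In this case $n=q^2-3$ with an odd integer $q$. If we normalize $\|\z\|^2=q$, then $\bv$ can be scaled so that the two values are coprime integers $a>b$. Moreover $a^2-b^2$ divides $q^2-1$, and $\rho=\|\bv\|^2$ is a rational root of
\begin{equation}\label{conic}
3\rho^2-q(a^2+b^2)\rho+(q^2-2)a^2b^2=0.
\end{equation}
\end{theo}

\begin{theo}\label{th:k}
If $k$ is even, then the feasible parameters of {\rm\cite[Theorem 1.8]{BB}}, which have $n=(6k-3)^2-3$ and ratio of weights $(6k-3)^4$, are not realized by a tight Euclidean $4$-design.
\end{theo}
{\bf Remark:}\\
(1) In \cite[Theorems 1.6 and 1.7]{BB} the non-tight $4$-designs with all $s_{\lambda,\mu}\leq2$ are reduced to tight spherical $4$-designs. The tight ones are treated there by a computer search for $n\leq222$, and for $n\leq6$ they are the examples of \cite{B4}. Theorem \ref{th:4} gives the missing reduction in all the other dimensions.\\
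(2) Tight spherical $5$-designs in dimension $(6k-3)^2-2$, with $k$ even, are excluded in \cite{BMV,NV,X} under conditions on the prime factorization of $(3k-2)(3k-1)$. Theorem \ref{th:k} uses the lattice method of these papers, but needs no such condition.

\begin{theo}\label{th:6}
Let $(X,w)$ be a Euclidean $6$-design on two concentric spheres in $\mathbb R^n$, $n\geq3$, with $s_{1,1},s_{2,2}\leq3$. Then $n=22$, $(X,w)$ is tight, and the layers have $275$ and $2025$ points.
\end{theo}
{\bf Remark:} Bannai-Bannai-Shigezumi \cite{BBS} constructed a tight $6$-design with these parameters and proved that it is unique up to similarity. Hence \emph{it is the only tight Euclidean $6$-design on two concentric spheres with $n\geq3$}. This answers \cite[Question 4.2]{Sup}. Earlier work covered $n\leq8$ \cite{Sup}, and $n\leq438$ when one layer is a tight spherical $4$-design \cite{BBS}. For the strengths $5$, $7$ and $9$ see \cite{B5,BB7,BB9}.\medskip

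Section 2 collects the facts we need on a single layer. Theorems \ref{th:p} and \ref{th:two} are proved in \S3, Theorems \ref{th:4} and \ref{th:k} in \S4, and Theorem \ref{th:6} in \S5. In \S6 we explain what remains open.

\section{Basic facts on the layers}

Let $\varphi_{l,1},\dots,\varphi_{l,h_l}$ be a basis of the harmonic polynomials of degree $l$, orthonormal for the probability measure on the unit sphere. For unit vectors we have the addition formula $\sum_a\varphi_{l,a}(\x)\varphi_{l,a}(\y)=Q_l(\x\cdot\y)$, where $Q_l$ is the Gegenbauer polynomial with $Q_l(1)=h_l$. In particular
$$Q_1=n\alpha,\qquad Q_2=\frac{n+2}{2}(n\alpha^2-1),\qquad Q_3=\frac{n(n+4)}6\big((n+2)\alpha^3-3\alpha\big).$$
Since $n\geq3$, we have $h_0<h_1<h_2<\cdots$.

Let $H_{i,l}$ be the $N_i\times h_l$ matrix with the entries $\sqrt{w(\x)/w(X_i)}\,\varphi_{l,a}(\x/r_i)$, $\x\in X_i$. For a given $e\geq1$ put
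$$T_i=\tp H_{i,e}H_{i,e-1},\qquad F_i=\tp H_{i,e}H_{i,e}.$$
The trace of $F_i$ is $h_e$, so $F_i\neq0$. If $i\neq j$ and $s_{i,j}\leq e$, then $Q_e$ agrees on $A(X_i,X_j)$ with a polynomial of smaller degree. Hence
\begin{equation}\label{cross}
H_{i,e}\,\tp H_{j,e}=\sum_{l<e}c_lH_{i,l}\,\tp H_{j,l}\quad\mbox{for some real }c_l.
\end{equation}

In the rest of this section $(X,w)$ is a Euclidean $2e$-design with $p=2$. Put
$$\theta_i=\frac{w(X_i)r_i^{2e-2}}{\sum_jw(X_j)r_j^{2e-2}},\qquad \phi_i=\frac{w(X_i)r_i^{2e}}{\sum_jw(X_j)r_j^{2e}}.$$
Then
\begin{equation}\label{radii}
\theta_1+\theta_2=\phi_1+\phi_2=1,\qquad r_1^2:r_2^2=\phi_1/\theta_1:\phi_2/\theta_2.
\end{equation}
Apply Definition \ref{def} to the multiples of $\|\x\|^2-r_j^2$. This shows that each layer is a weighted spherical $(2e-2)$-design. Hence, for $k+l\leq2e-2$, the matrix $\tp H_{i,k}H_{i,l}$ is $I$ if $k=l$ and $0$ otherwise. Applying the definition to $\varphi_{e,a}\varphi_{e-1,b}$ and $\varphi_{e,a}\varphi_{e,b}$, we obtain
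\begin{equation}\label{TF}
\sqrt{\theta_1\phi_1}\,T_1+\sqrt{\theta_2\phi_2}\,T_2=0,\qquad \phi_1F_1+\phi_2F_2=I.
\end{equation}

Now let $e\geq2$, fix a layer with $s=s_{i,i}\leq e$, and omit the index $i$. Let $\alpha_1>\dots>\alpha_s$ be its inner products and $D_1,\dots,D_s$ the corresponding adjacency matrices. Let $\mathfrak A$ be the span of $I,D_1,\dots,D_s$. Put $G_l=H_l\,\tp H_l$ and $E=I-\sum_{l<e}G_l$. Then $G_0,\dots,G_{e-1},E$ are mutually orthogonal projections. The next proposition follows the argument of \cite[Theorem 7.4]{DGS}.

\begin{pro}\label{layer}
The weight is constant on the layer, and the nonzero matrices among $G_0,\dots,G_{e-1},E$ form a basis of $\mathfrak A$. There are $\kappa\geq0$ and $\tau>0$ with $G_e=\kappa G_{e-1}+\tau E$. The matrix $P=\tau^{-1}\,\tp H_eEH_e$ is an orthogonal projection of the same rank as $E$, and
$$\tp\, TT=\kappa I,\qquad PT=0,\qquad F=T\,\tp\, T+\tau P,\qquad H_e=H_{e-1}\tp\, T+EH_eP.$$
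\end{pro}
{\bf Proof} The polynomial $f(\alpha)=\prod_j(\alpha-\alpha_j)$ has degree at most $2e-2$. So $w(\x)f(1)=\sum_{\y\in X_i}w(\y)f(\x\cdot\y/r_i^2)$ does not depend on $\x\in X_i$. Thus $w$ is constant, and $G_l=\frac1N(Q_l(\x\cdot\y/r_i^2))$ belongs to $\mathfrak A$.

If $E=0$, then $\sum_{l<e}Q_l$ vanishes at every $\alpha_j$, so $s\leq e-1$. Since $\dim\mathfrak A=s+1$, we obtain a basis whether or not $E=0$, and $s=e$ if $E\neq0$. The matrix $G_e$ is positive semidefinite and $G_eG_l=0$ for $l\leq e-2$. Hence $G_e=\kappa G_{e-1}+\tau E$ with $\kappa,\tau\geq0$. If $E=0$, we take $\tau=1$. If $E\neq0$, then $\tau\neq0$, because $Q_e-\kappa Q_{e-1}$ cannot vanish at the $e+1$ points $1,\alpha_1,\dots,\alpha_e$. The remaining assertions follow from this expression for $G_e$ and from $H_e=(G_{e-1}+E)H_e$.\qed

We say that the layer has \emph{type} $(\theta,\phi)$ if $I=\sum_{l\leq e-2}G_l+\theta G_{e-1}+\phi G_e$. Equivalently, the polynomial
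\begin{equation}\label{K}
K=Q_0+\dots+Q_{e-2}+\theta Q_{e-1}+\phi Q_e
\end{equation}
vanishes at every $\alpha_j$ and satisfies $K(1)=N$. If $E\neq0$, then the layer has exactly one type, namely $(1-\kappa/\tau,1/\tau)$.

The numbers $k_j$ below are the ratios of Larman-Rogers-Seidel \cite{LRS} and Nozaki \cite{N}. The rationality argument goes back to \cite{BD}; see also \cite{BNS}.

\begin{pro}\label{LRS}
If $\mathrm{rank}\,E\neq n$, then all $\alpha_j$ are rational. If also $E\neq0$, then $k_j=\prod_{l\neq j}\frac{1-\alpha_l}{\alpha_j-\alpha_l}$ is an integer and $D_jE=-k_jE$.
\end{pro}
{\bf Proof} The algebra $\mathfrak A$ is spanned by rational matrices, so the automorphisms of $\mathbb C$ permute its primitive idempotents. Only $G_1$ has rank $n$. Hence $G_1$ is rational. By Lagrange interpolation $D_j+k_jI$ lies in the span of $G_0,\dots,G_{e-1}$. Thus $D_jE=-k_jE$, and the rational number $k_j$ is an algebraic integer.\qed

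The $k_j$ are unchanged by an affine substitution of $\alpha$ which fixes $1$, and $\sum_jk_jf(\alpha_j)=f(1)$ whenever $\deg f<e$.

\section{Euclidean designs satisfying the sufficient conditions}

{\bf Proof of Theorem \ref{th:two}}\\
The weight is constant on each layer by Proposition \ref{layer}. By (\ref{TF}), $T_1$ and $T_2$ have the same column space. Let $\Pi$ be the projection onto its orthogonal complement. The rank of $\Pi$ is $h_e$ if $T_1=T_2=0$, and $h_e-h_{e-1}$ otherwise. Multiplying the second equation of (\ref{TF}) by $\Pi$, we get
\begin{equation}\label{Pi}
\phi_1\tau_1P_1+\phi_2\tau_2P_2=\Pi.
\end{equation}
Since $P_i\Pi=\Pi P_i=P_i$, the projections $P_1$ and $P_2$ commute. If $T_i\neq0$, then (\ref{TF}) also gives $\phi_1\kappa_1+\phi_2\kappa_2=1$ and $\theta_1\phi_1\kappa_1=\theta_2\phi_2\kappa_2$. Hence $\phi_i\kappa_i=1-\theta_i$ in this case.

First assume $P_1P_2=0$. Then (\ref{Pi}) shows that $P_1+P_2=\Pi$, and that $\phi_i\tau_i=1$ whenever $E_i\neq0$. So $X_i$ has type $(1-\phi_i\kappa_i,\phi_i)$. If $T_i\neq0$, this type is $(\theta_i,\phi_i)$, and adding the two values $K(1)$ gives (I). If $T_i=0$, the type is $(1,\phi_i)$, which gives the cardinality in (II). The layers are then $(2e-1)$-designs, because $\tp H_{i,e}H_{i,l}=0$ for all $l<e$. In both cases Proposition \ref{layer} gives
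$$H_{1,e}\,\tp H_{2,e}=H_{1,e-1}\tp\, T_1T_2\,\tp H_{2,e-1}=-\sqrt{\kappa_1\kappa_2}\,H_{1,e-1}\,\tp H_{2,e-1}.$$
This means that
\begin{equation}\label{gamma}
Q_e(\gamma)+\sqrt{\kappa_1\kappa_2}\,Q_{e-1}(\gamma)=0\quad\mbox{for all }\gamma\in A(X_1,X_2).
\end{equation}
Thus $s_{1,2}\leq e$, and $X$ is a coherent configuration by Theorem \ref{BBth}.

Next assume $P_1P_2\neq0$. Applying (\ref{Pi}) to a vector fixed by both projections, we get
\begin{equation}\label{tau}
\phi_1\tau_1+\phi_2\tau_2=1.
\end{equation}
Each summand is less than $1$, so (\ref{Pi}) forces $P_1=P_2=\Pi$. Hence $N_i=\sum_{l<e}h_l+\mathrm{rank}\,\Pi$. Finally, multiplying (\ref{cross}) by $E_i$ from the left shows that
\begin{equation}\label{orth}
s_{i,j}\leq e\ \mbox{ implies }\ P_iP_j=0\qquad(i\neq j).
\end{equation}
So $s_{1,2}>e$, and we have (III).\qed

\noindent{\bf Proof of Theorem \ref{th:p}}\\
Suppose $p\geq3$ and $r_1<\dots<r_p$. Put $e=[t/2]-p+2$. Taking $\mu=\lambda$ in the hypothesis, we find $s_{\lambda,\nu}\leq e$ for $\lambda\neq\nu$, so $e\geq1$. Under (1) we also find $s_{\lambda,\lambda}\leq e$. The polynomial $\prod_{j\neq i,i+1}(\|\x\|^2-r_j^2)$ has the same sign on $X_i$ and $X_{i+1}$. Multiplying $w$ by its absolute value makes $X_i\cup X_{i+1}$ a Euclidean $2e$-design, and does not change the matrices $H_{i,l}$ and $H_{i+1,l}$.

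Assume (2). We may replace $w(\x)$ by $w(\x)+w(-\x)$. Then each layer is a weighted spherical $(2e-1)$-design, so $\tp H_{i,e}H_{i,l}=0$ for $l<e$. By (\ref{cross}), $F_iF_j=0$ for $i\neq j$. Multiplying $\phi_1F_1+\phi_2F_2=I$ by $F_3$ gives $F_3=0$, a contradiction.

Assume (1) with $e=1$. Multiplying $w$ by $\prod_{j>3}(r_j^2-\|\x\|^2)$ makes $X_1\cup X_2\cup X_3$ a $4$-design, so this set has at least $\binom{n+2}2$ points. But its layers are regular simplices whose affine spans have mutually orthogonal directions. So it has at most $n+3$ points, a contradiction.

Assume (1) with $e\geq2$. We apply the preceding proof to $X_1\cup X_2$ and to $X_2\cup X_3$. The projection $\Pi$ is the same for both, since $T_2$ determines it. By (\ref{orth}), $P_1,P_2,P_3$ are mutually orthogonal, and so $P_1+P_2=\Pi=P_2+P_3$. Hence $P_1=P_3=0$ and $P_2=\Pi\neq0$. As $F_1\neq0$, we have $T_1\neq0$, and both unions belong to case (I). Since $E_2\neq0$, the type of $X_2$ is unique. By (\ref{radii}) it determines both $r_1/r_2$ and $r_3/r_2$ by the same formula. Thus $r_1=r_3$, a contradiction.\qed

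\section{Tight Euclidean $4$-designs on $2$ concentric spheres}

\subsection{Proof of Theorem \ref{th:4}}

Let $Z\cup(-Z)$ be a tight spherical $5$-design, and let $\deg f\leq4$. Then $(\z\cdot\bv)^4f(\z/(\z\cdot\bv)-\bv/\|\bv\|^2)$ is a quartic form in $\z$, so its sum over $Z$ is a constant multiple of its integral over the sphere. This sum is therefore unchanged when $f$ is composed with an orthogonal transformation of $\bv^\perp$. Averaging over these transformations shows that $X(Z,\bv)$ is a Euclidean $4$-design. It is tight because $|Z|=\binom{n+2}2$.

Conversely, let $(X,w)$ be a tight $4$-design on two spheres. By \S3, $X_i$ has type $(\theta_i,\phi_i)$, and $\kappa_1\kappa_2=\theta_1\theta_2/(\phi_1\phi_2)$. Put
$$d=n+3,\qquad\psi_i=(n+2)\phi_i,\qquad\sigma_i=\theta_i+\psi_i.$$
Then $\sigma_1+\sigma_2=d$ and $N_i=1+\frac{n-1}2\sigma_i+\frac{n+1}2\theta_i$. We may assume $\sigma_2\geq\sigma_1$.

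For $\x\in X_i$ let $\hat\x=(\sqrt{\psi_i}\,\x/r_i,\sqrt{\theta_i})\in\mathbb R^{n+1}$, so that $\|\hat\x\|^2=\sigma_i$. Completing the squares in (\ref{K}) and (\ref{gamma}), we obtain, for distinct $\x\in X_i$ and $\y\in X_j$,
$$n(\hat\x\cdot\hat\y)^2=\Delta_{i,j}:=n\theta_i\theta_j+\psi_i\psi_j-2\delta_{i,j}\psi_i.$$
Since $\Delta_{i,1}+\Delta_{i,2}=n\sigma_i$, the following three numbers are equal:
\begin{equation}\label{Omega}
\Omega:=n\sigma_1^2-d\Delta_{1,1}=n\sigma_2^2-d\Delta_{2,2}=d\Delta_{1,2}-n\sigma_1\sigma_2.
\end{equation}
We claim that $\Omega=0$. With $\xi=\theta_2-\theta_1$ and $\eta=\sigma_2-\sigma_1$ we have
\begin{equation}\label{Om2}
4\Omega=2d(n+2)-d(n+1)\xi^2+2d\xi\eta-3\eta^2\leq2d(n+2)-\frac{2n}{n+1}\eta^2.
\end{equation}
If $N_i>2n+1$, then Proposition \ref{LRS} applies to $X_i$. So $q_i=k_1-k_2=2k_1-1$ is an odd integer, and $q_i^2=n\sigma_i^2/\Delta_{i,i}$. Thus
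\begin{equation}\label{Om3}
\Omega=n\sigma_i^2(1-d/q_i^2).
\end{equation}
This holds for $i=2$, because $N_2>1+(n-1)d/4>2n+1$ for $n\geq7$. Since $2\psi_2>n+1$, we have
$$n\sigma_2^2-(n+2)\Delta_{2,2}=2\psi_1\psi_2+n\theta_2\big(2\psi_2-(n+1)\theta_2\big)>0.$$
Hence the integer $f=q_2^2-d$ is nonnegative.

Suppose $f\geq1$. Then $q_2\geq5$. By (\ref{Om2}) and (\ref{Om3}), $f/(d+f)\leq2(n+2)/(nd)$, that is,
$$f\leq\frac{2(n+2)(n+3)}{n^2+n-4}<4.$$
So $n\geq19$. The same inequality now gives $f\leq2$, and therefore $n\geq20$. If $\eta\geq d/2$, then (\ref{Om3}) gives $4\Omega\geq4n\sigma_2^2/(n+4)\geq\frac{15}8d^2$, whereas (\ref{Om2}) gives $4\Omega<\frac74d^2$. Hence $\sigma_1>d/4$, and so $N_1>2n+1$. Now (\ref{Om2}) and (\ref{Om3}) give $0<1-d/q_1^2<8/n$. Thus the odd squares $q_1^2$ and $q_2^2$ both lie between $n+3$ and $n+19$, and they must be equal. So $\eta=0$, and (\ref{Om2}) becomes
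$$4(N_2-N_1)^2=2(n+1)(n+2)-\frac{n(n+1)(n+3)f}{q_2^2}.$$
As $n\equiv-3-f\pmod{q_2^2}$, it follows that $q_2^2$ divides $f^2(f+2)(f+3)$, which is $12$ or $80$. This is impossible.

Hence $\Omega=0$ and $d=q^2$, where $q=q_2$. By (\ref{Omega}), the vectors $\hat\x$ span $\binom{n+2}2$ equiangular lines in $\mathbb R^{n+1}$ with cosine $1/q$. Let $Z$ consist of these vectors, rescaled so that $\|\z\|^2=q$. The lines attain the absolute bound, so $Z\cup(-Z)$ is a tight spherical $5$-design \cite{DGS}. The weight on $X_i$ is proportional to $\theta_i^2/(\psi_iN_i)$, and $2\psi_iN_i=n\sigma_i^2-\Delta_{i,i}=n(1-1/d)\sigma_i^2$. So the weight is proportional to $(\theta_i/\sigma_i)^2$. Together with (\ref{radii}), this shows that $(X,w)$ is similar to $X(Z,\bv)$, where $\bv$ is any positive multiple of $(0,\dots,0,1)$.

It remains to prove the arithmetic assertions. Let $a>b$ be the values of $\z\cdot\bv$, taken on $Z_1$ and $Z_2$ respectively. Put $M=(q^2-1)/2$. Then $|Z|=M(q^2-2)$, and for every $\bu$
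\begin{equation}\label{mom}
\sum_{\z\in Z}(\z\cdot\bu)^2=Mq\|\bu\|^2,\qquad\sum_{\z\in Z}(\z\cdot\bu)^4=3M\|\bu\|^4.
\end{equation}
Summing $((\z\cdot\bv)^2-a^2)((\z\cdot\bv)^2-b^2)=0$ over $Z$ gives (\ref{conic}). Polarizing (\ref{mom}) to evaluate $\sum_{\z\in Z}((\z\cdot\bv)^2-b^2)(\z\cdot\bu)\z$, we get
\begin{equation}\label{op}
\sum_{\z\in Z_1}(\z\cdot\bu)\z=\lambda\bu+c(\bv\cdot\bu)\bv,\qquad c=\frac{q^2-1}{a^2-b^2},\quad\lambda=\frac{c(\rho-qb^2)}2.
\end{equation}
Distinct vectors of $Z$ have inner product $\pm1$, so $Z$ generates an integral lattice $\Lambda$. The operator (\ref{op}) preserves $\Lambda$. Its eigenvalues $\lambda$ and $\lambda+c\rho$ have different multiplicities, so they are integers. Taking $\bu\in Z$ and pairing with $Z$, we see that $ca^2$, $cab$ and $cb^2$ are integers. Thus $a/b$ is rational. If we scale $\bv$ so that $a,b$ are coprime integers, then $c$ is an integer and $\rho$ is rational.\qed

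\subsection{Proof of Theorem \ref{th:k}}

Suppose that the design exists for some $k\geq2$. Then $q=6k-3$, and the ratio of the weights gives $(a,b)=(q,1)$ and $c=1$. The roots of (\ref{conic}) are $q$ and $q(q^2-2)/3$. The first would give $\bv\in Z$ and $0\in X$. So $\rho=q(q^2-2)/3$ and $\lambda=q(q^2-5)/6$. Putting $\bu=\bv$ in (\ref{op}) and using (\ref{mom}), we get
$$\sum_{\z\in Z_1}\z=\frac{q^2-3}2\,\bv,\qquad\sum_{\z\in Z_2}\z=q\bv.$$
Hence $3\bv\in\Lambda$. Now (\ref{op}) gives $9\lambda\Lambda^*\subset\Lambda$, where $\Lambda^*$ is the dual lattice.

The integer $9\lambda=3q(q^2-5)/2$ is congruent to $2$ modulo $4$, and it has no odd prime factor in common with $M$. Let $\ell$ be an odd prime not dividing $M$. For $\bu\in\Lambda^*$ the number $3M\|\bu\|^4$ is an integer by (\ref{mom}), so $\|\bu\|^2$ is $\ell$-integral. Then all inner products in $\Lambda^*$ are $\ell$-integral, and $\ell$ does not divide $|\Lambda^*/\Lambda|$. We conclude that $2\Lambda^*\subset\Lambda$.

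Let $\Lambda_0$ be generated by the vectors $\z\pm\z'$ with $\z,\z'\in Z$. It has index $2$ in $\Lambda$, and it consists of the vectors of $\Lambda$ whose inner products with $Z$ are even. Hence $2\Lambda^*=\Lambda_0$. Therefore $\Gamma=\Lambda_0/\sqrt2$ is an even lattice with $\Gamma^*=\Lambda/\sqrt2$, and $\Gamma^*/\Gamma$ is represented by $0$ and $\z/\sqrt2$. Milgram's formula \cite[Appendix 4]{MH} states that
$$\sum_{\bu\in\Gamma^*/\Gamma}\exp(\pi i\|\bu\|^2)=|\Gamma^*/\Gamma|^{1/2}\exp(2\pi i(n+1)/8).$$
Since $n+1\equiv7\pmod8$, this reads $1+i^q=1-i$. So $q\equiv3\pmod4$, and $k$ is odd.\qed

\section{Euclidean $6$-designs on $2$ concentric spheres}

In this section $e=3$, and $(X,w)$ satisfies the hypothesis of Theorem \ref{th:6}. The main step is to show that the three inner products of a large layer form an arithmetic progression.

\subsection{The inner products of a large layer}

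Let $n\geq5$, and put $\nu=n+2$ and $R=h_0+h_1+h_2=n(n+3)/2$. Consider a layer of type $(\theta,\phi)$ with $N>R+n$ points. Put $\psi=(n+4)\phi$ and $\sigma=\theta+\psi$, and assume $\sigma>0$. Then
\begin{equation}\label{N}
N=n+1+\frac{n-1}6(n\psi+3\nu\theta).
\end{equation}
The substitution $\xi=(\theta+\psi\alpha)/\sigma$ is increasing and fixes $1$. It turns $K$ into a multiple of $\xi^3-3A\xi+2B$, where
\begin{equation}\label{AB}
A=\frac{\nu\theta^2+\psi(\psi-2)}{\nu\sigma^2},\qquad B=\frac{n\theta(\nu\theta^2-3\psi)+3(1-\theta)\psi^2}{n\nu\sigma^3}.
\end{equation}
By Proposition \ref{LRS}, the $\alpha_j$ are rational. So are $\theta/\psi=-\frac13\sum_j\alpha_j$ and the roots $\xi_1>\xi_2>\xi_3$ of this cubic. The integers $k_j$ satisfy $k_1\geq2$ and $k_3\geq1$. Put
$$m=k_1+k_3=1-k_2,\qquad u=k_1-k_3.$$
From the definition of the $k_j$ we see that
\begin{equation}\label{square}
k_1k_3(m-1)=\left(\frac{\prod_j(1-\xi_j)}{\prod_{i<j}(\xi_i-\xi_j)}\right)^2\quad\mbox{is a perfect square.}
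\end{equation}

\begin{pro}\label{shape}
\begin{enumerate}
\item[(1)] $(2m-1)^2\leq R(N-1)/(N-R)$.
\item[(2)] If $m\leq9$, then one of the following holds, where $k\geq2$.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
(k_1,k_3)&(\xi_1,\xi_2,\xi_3)&A&B\\ \hline
(k,1)&(\frac{k+3}{4k},\frac{k-3}{4k},-\frac12)&\frac{k^2+3}{16k^2}&\frac{k^2-9}{64k^2}\\
(6,3)&(\frac13,0,-\frac13)&\frac1{27}&0\\
(3,6)&(\frac{11}{23},-\frac4{23},-\frac7{23})&\frac{31}{529}&-\frac{154}{12167}
\end{array}$$
\item[(3)] If $A\leq1/26$ and $|B|\leq20A^3$, then $B=0$.
\item[(4)] If $B=0$, then $m=u^2=1/(3A)$.
\end{enumerate}
\end{pro}
{\bf Proof} (1) This is the usual trace argument (cf.\ \cite{N}). Let $J$ be the all-one matrix. The matrix $J-I-2D_2$ has trace $0$, its square has trace $N(N-1)$, and it acts as $1-2m$ on the image of $E$, which has dimension $N-R$. Apply the Cauchy-Schwarz inequality to the other $R$ eigenvalues.

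(2) Among the twelve unordered pairs with $k_1,k_3\geq2$ and $m\leq9$, only $\{3,6\}$ satisfies (\ref{square}). The roots are determined by $\sum\xi_j=0$, $\sum k_j\xi_j=\sum k_j\xi_j^2=1$ and $1>\xi_1>\xi_2>\xi_3$.

(3), (4) Write $\eta=\xi_2$. Then $\eta^2<A$ and $2B=\eta(3A-\eta^2)$. The other two roots are $-\frac\eta2\pm\frac12\sqrt{3(4A-\eta^2)}$. From the definition of $k_2$ and from $\sum k_j\xi_j=1$ we obtain
$$m=\frac{1+\eta-2\eta^2}{3(A-\eta^2)},\qquad u=\frac{2-2\eta+3m\eta}{\sqrt{3(4A-\eta^2)}}.$$
This proves (4). Since $u\equiv m\pmod2$, the following number is an integer:
$$\ell:=\frac{u^2-m}2=\frac{\eta\,(1-3A+2B)(4A+\eta-2\eta^2)}{6(4A-\eta^2)(A-\eta^2)^2}.$$
Under the hypothesis of (3) we have $|\eta|\leq20A^2$, so $\eta^2\leq0.023A$. This improves the bound to $|\eta|\leq13.5A^2\leq0.52A$. Also $0<1-3A+2B<1$. Hence $m\geq9$, $\ell$ has the sign of $\eta$, and
$$|\ell|\leq\frac{13.5\cdot4.52}{6\cdot3.97\cdot0.95}<3.$$
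By (\ref{square}), $(m^2-u^2)(m-1)=Y^2$ with an even integer $Y\geq0$. Put $Y_0=|u|(m-1-\ell)$. Using $u^2=m+2\ell$ we find
$$Y^2-Y_0^2=\ell^2(3m-4-2\ell).$$
Suppose $\ell\neq0$. Then $Y>Y_0$ and $|u|\geq3$. If $\ell=\pm1$, we get $3m-2>2Y_0\geq6(m-2)$, which is false. If $\ell=\pm2$, then $Y_0$ is even, so $Y^2-Y_0^2>4Y_0$. For $\ell=-2$ this gives $12m>12(m+1)$. For $\ell=2$ we have $|u|\geq4$, and it gives $12m-32>16(m-3)$. Both are false. Hence $\ell=0$, and so $\eta=0$ and $B=0$.\qed

\begin{pro}\label{est}
If $0\leq\theta\leq1$ and $\nu/3\leq\psi\leq n+4$, then
$$n+4\leq\frac1A\leq n+3+\frac{2\nu}{\psi-2},\qquad-\frac2{(\nu\sigma)^{3/2}}\leq B\leq\frac{3(1-\theta)}{n\nu\psi}.$$
The first inequality is strict if $\theta>0$.
\end{pro}
{\bf Proof} We have
$$\nu\sigma^2\big(1-(n+4)A\big)=2\psi(n+4-\psi)+\nu\theta\big(2\psi-(n+3)\theta\big).$$
The right hand side is concave in $\theta$, nonnegative at $\theta=0$, and at least $\nu(n+5)/9$ at $\theta=1$. This gives the first inequality. The second is the Cauchy-Schwarz inequality $\sigma^2\leq(\nu\theta^2+\psi(\psi-2))(\frac1\nu+\frac\psi{\psi-2})$. For the third, put $z=\theta/\sigma$ and minimize the right hand side of $B\geq z^3-3z/(\nu\sigma)$ over $z\geq0$. The last follows from $\nu\theta^2\leq3\psi$ and $\psi\leq\sigma$.\qed

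\subsection{Proof of Theorem \ref{th:6}}

We number the layers so that $X_2$ has a type $(\theta,\phi)$ with
\begin{equation}\label{choice}
0\leq\theta\leq1,\qquad0<\phi\leq1,\qquad N_2\geq\frac12\binom{n+3}3.
\end{equation}
In cases (I) and (II) we take the larger layer. In case (III) we take a layer with $\tau\geq1$, which exists by (\ref{tau}). Then $\phi\leq1$ and $\theta\leq1$, and either $T_2=0$ and $\theta=1$, or $\theta h_2+\phi h_3=h_3$. So (\ref{choice}) holds in every case.\medskip

\noindent{\bf Step 1: $n\geq5$.} A set with at most three distances has at most $16$ points in $\mathbb R^4$ \cite{SO}, and at most $12$ points in $\mathbb R^3$ \cite{Sh}. The first bound and (\ref{choice}) exclude $n=4$. For $n=3$, Theorem \ref{th:two} gives $|X|\in\{20,22,25,32\}$, and each layer has at least $h_0+h_1+h_2=9$ points. So some layer has $9$, $10$ or $11$ points.

With $9$ points we have $E=0$. The inner products are then the zeros $(-1\pm\sqrt6)/5$ of $Q_0+Q_1+Q_2$, contrary to Proposition \ref{LRS}.

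With $10$ points $E$ has rank one and constant diagonal. So its image is spanned by a $\pm1$ vector, which is orthogonal to the polynomials of degree at most $2$. The five points with sign $+1$ form a spherical $2$-design. For this design $I-G_0-G_1$ again has rank one and constant diagonal. This gives five signs with sum zero, which is impossible.

With $11$ points the layer is an association scheme whose three valencies are even and have sum $10$. So one relation has valency $2$. Its components have equal size, so it is an $11$-cycle. This graph has six distinct eigenvalues, whereas $\dim\mathfrak A=4$.\medskip

\noindent{\bf Step 2: $B=0$ for $X_2$.} Since $n\geq5$, (\ref{choice}) gives $N_2>R+n$. By (\ref{N}) it also gives $n\psi+3\nu\theta\geq(n+1)(n+6)/2$. Hence $n\psi\geq(1-\theta)(n+1)(n+6)/2$ and
\begin{equation}\label{sig}
\psi\geq\frac{n+1}2-\frac3n>\frac\nu3,\qquad\sigma\geq\sigma_0:=\frac{n+3}2-\frac3n>\frac{n+5}3.
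\end{equation}
Proposition \ref{est} now gives
\begin{equation}\label{Bbd}
-\frac2{(\nu\sigma_0)^{3/2}}\leq B\leq\frac6{(n+1)(n+2)(n+6)}.
\end{equation}
Proposition \ref{shape} (1) and (\ref{choice}) give
$$(2m-1)^2<\frac{n(n+1)(n+2)(n+3)}{2(n-1)(n-2)}.$$
The right hand side increases for $n\geq5$. Evaluating it, we obtain
\begin{equation}\label{mbd}
m\leq4,\ 8,\ 9,\ 15\quad\mbox{for}\quad n\leq6,\ 19,\ 21,\ 33\quad\mbox{respectively.}
\end{equation}

If $n\geq22$, then $|B|\leq6/\nu^3$ and $\psi>11$. So $26\leq1/A\leq1.27\nu$ by Proposition \ref{est}, and $B=0$ by Proposition \ref{shape} (3).

If $n\leq21$, we use the table in Proposition \ref{shape} (2) and compare it with (\ref{Bbd}). The pair $(2,1)$ has $B=-5/256$, whereas $B>-1/58$ for $n\geq5$. A pair $(k,1)$ with $k\geq4$ has $B\geq7/1024$, but it requires $n\geq7$, and then $B\leq1/156$. The pair $(3,6)$ requires $n\geq20$, and then $B>-1/1000$. The remaining pairs $(3,1)$ and $(6,3)$ have $B=0$.\medskip

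\noindent{\bf Step 3: $n+5=3u^2$.} From $B=0$ and $3\psi>\nu$ we get $0<\theta<1$. So we are in case (I), or in case (III) with
\begin{equation}\label{III}
n\psi+3\nu\theta=n(n+4).
\end{equation}
Propositions \ref{shape} (4) and \ref{est} give $3u^2=1/A\geq n+5$. The number $y=\sigma/\theta$ is rational and exceeds $\sigma_0$. By (\ref{K}), $(1-\alpha)K(\alpha)$ has mean zero on the unit sphere, where $\alpha$ denotes a coordinate. The means of $\alpha^2$ and $\alpha^4$ are $1/n$ and $3/(n\nu)$. Since $K$ is a multiple of $\xi^3-\xi/u^2$ and $\xi=(1+(y-1)\alpha)/y$, we obtain
\begin{equation}\label{cubic}
u^2\big(3y^3-3(n+5)y^2+9(n+3)y-(n+3)(n+5)\big)=(n+2)y^2(y-n-1).
\end{equation}

Suppose $3u^2\geq n+6$. If $n\leq33$, then (\ref{mbd}) and $m=u^2$ leave four cases.
$$\begin{array}{c|l|l}
(n,u)&\mbox{equation (\ref{cubic})}&\mbox{real roots}\\ \hline
(5,2)&5y^3-78y^2+288y-320=0&\mbox{one, in }(10,11)\\
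(6,2)&(y-3)(y^2-16y+33)=0&3,\ 8\pm\sqrt{31}\\
(20,3)&5y^3-213y^2+1863y-5175=0&\mbox{one, in }(31,32)\\
(21,3)&y^3-49y^2+486y-1404=0&\mbox{one, in }(36,37)
\end{array}$$
By the rational root test, the only rational root is $y=3$ for $n=6$, and it is less than $\sigma_0=4$. So $n\geq34$.

Since $1/A\geq n+6$, Proposition \ref{est} gives $\psi\leq2+2\nu/3$. This contradicts (\ref{III}), which implies $\psi>n$. So we are in case (I). Let primes denote the parameters of $X_1$. Then $\theta'=1-\theta$ and $\psi'=n+4-\psi\geq\nu/3\geq12$. Hence $N_1>R+n$, and Proposition \ref{est} gives
$$|B'|\leq10.4/\nu^3,\qquad26\leq1/A'\leq n+10.2\leq1.23\nu.$$
As $10.4\cdot1.23^3<20$, Proposition \ref{shape} shows that $B'=0$ and $1/A'=3u'^2$.

The algebraic identity (\ref{Omega}), with $\nu$ in place of $n$, reads
$$\sigma^2\big(1-(n+5)A\big)=\sigma'^2\big(1-(n+5)A'\big).$$
The left hand side is positive. So $3u^2$ and $3u'^2$ both lie in the interval $(n+5,n+10.2]$, and they are equal. Hence $\sigma=\sigma'=(n+5)/2$. With this $\sigma$ fixed and $\psi=\sigma-\theta$, the numerator of $B$ in (\ref{AB}) is a convex function of $\theta\in[0,1]$ which is negative at $\theta=1$. So it has at most one zero in $[0,1]$. Thus $\theta=\theta'$ and $\psi=\psi'$. By (\ref{radii}) we get $r_1=r_2$, a contradiction.\medskip

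\noindent{\bf Step 4: $n=22$.} With $3u^2=n+5$, equation (\ref{cubic}) becomes
$$(3y-n-5)\big(3y^2-6(n+3)y+(n+3)(n+5)\big)=0.$$
The first factor is positive by (\ref{sig}). Hence
$$(y-n-3)^2=2(u^2-1)(3u^2-2).$$
The integers $u^2-1$ and $3u^2-2$ are coprime, and $u^2-1$ is not a square since $u\geq2$. So $u^2-1=2c^2$ with an integer $c>0$, and $3u^2-2=u^2+(2c)^2$ is a square. This system is among those solved in \cite{BW}; we give the short reduction. The Pythagorean triple is primitive, so $u=a^2-b^2$ and $c=ab$ with integers $a>b>0$. Then $u^2-2c^2=1$ becomes
$$(a^2-2b^2)^2-3b^4=(2a^2-b^2)^2-3a^4=1.$$
Ljunggren \cite{L} proved that, for a nonsquare integer $D>0$, the equation $U^2-DV^4=1$ has at most two solutions in positive integers. For $D=3$ they are $(2,1)$ and $(7,2)$. Hence $(a,b)=(2,1)$, $u=3$ and $n=22$. Then $y=25\pm20$, and $y>\sigma_0$ gives $y=45$. Now $B=0$ gives $\theta=11/20$ and $\psi=121/5$, so $N_2=2025$. In case (I) we get $N_1=275$, as claimed.\medskip

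\noindent{\bf Step 5: case (III) does not occur.} In this case $N_1=2025$. Since $\tau_2=1/\phi>1$, (\ref{tau}) gives $\tau_1<1$. So $X_1$ has $\psi'>26$, and its type also satisfies (\ref{III}). Hence $\theta'=-11\beta$ and $\psi'=26+36\beta$ with $\beta>0$, and (\ref{AB}) becomes
$$A'=\frac{175\beta^2+75\beta+26}{(25\beta+26)^2},\qquad B'=\frac{(20\beta+1)(169+520\beta-2750\beta^2)}{44(25\beta+26)^3}.$$
Proposition \ref{shape} (1) gives $m'\leq9$, so $X_1$ appears in the table of that proposition. If $B'\geq0$, then $\beta<0.36$, and so $1/27<A'<1/16$. No entry of the table with $B\geq0$ has this property. If $B'<0$, the table gives $A'\leq7/64$ and $B'<-1/80$. But $A'\leq7/64$ implies $\beta<1.1$, and then
$$B'>-1250\left(\frac\beta{25\beta+26}\right)^3>-\frac1{80}.$$
This contradiction completes the proof of Theorem \ref{th:6}.\qed

\section{Additional remarks}

Two problems are not solved here. First, we do not classify the designs of Theorem \ref{th:two} for $e\geq4$. Second, we do not decide whether a tight Euclidean $4$-design on two concentric spheres exists for some $n>22$. By Theorem \ref{th:4}, an example would give a new tight spherical $5$-design.

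The intersection numbers alone cannot settle the second problem, since there are infinitely many feasible parameters outside the family of \cite{BB}. To see this, take $(a,b)=(5,1)$. Then (\ref{conic}) is the Pell equation
$$(3\rho-13q)^2-94q^2=150,$$
which has the solution $q=\rho=5$. So, for any modulus, it has integer solutions with $q\to\infty$ which are congruent to $(5,5)$. By (\ref{mom}) and (\ref{op}), a corresponding design would satisfy
$$|Z_i|=N_i,\qquad\sum_{\z\in Z_i}\z=g_i\bv,\qquad\sum_{\z\in Z_i}(\z\cdot\bu)\z=\lambda_i\bu+c_i(\bv\cdot\bu)\bv.$$
Here $N_i,g_i,\lambda_i,c_i$ are polynomials in $q,\rho$ with rational coefficients. Their values at $(5,5)$ are $(1,1,0,1)$ for $i=1$ and $(275,55,60,-1)$ for $i=2$. For a suitable modulus they are therefore integers congruent to $\pm(1,1,0,1)$ modulo $4$.

For distinct $\x,\y\in Z$ and signs $\epsilon,\epsilon'$, the intersection number is obtained from $\frac14\sum_{\z\in Z_i}(1+\epsilon\,\z\cdot\x)(1+\epsilon'\z\cdot\y)$ by removing the terms with $\z=\x,\y$, which are integers of size $O(q)$. The sum is congruent to $\pm(1+\epsilon\,\bv\cdot\x)(1+\epsilon'\bv\cdot\y)\equiv0$ modulo $4$. The valencies are integers in the same way. Finally $\rho/q$ approaches $(13\pm\sqrt{94})/3$, so $N_1$ and $N_2$ are positive of order $q^4$, while all the other terms are $O(q^3)$. Hence, for large $q$, all these numbers are positive integers.

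\begin{thebibliography}{99}
\bibitem{Baj} B. Bajnok, On Euclidean designs, Adv. Geom. 6 (2006).
\bibitem{BB4} Ei. Bannai and Et. Bannai, On Euclidean tight 4-designs, J. Math. Soc. Japan 58 (2006).
\bibitem{BB7} Ei. Bannai and Et. Bannai, Spherical designs and Euclidean designs, in: Recent Developments in Algebra and Related Areas, Adv. Lect. Math. 8 (2009).
\bibitem{BB} Ei. Bannai and Et. Bannai, Euclidean designs and coherent configurations, arXiv:0905.2143.
\bibitem{BB9} Ei. Bannai and Et. Bannai, Tight 9-designs on two concentric spheres, arXiv:1006.0443.
\bibitem{BBS} Ei. Bannai, Et. Bannai and J. Shigezumi, A new Euclidean tight 6-design, Ann. Comb. 16 (2012); arXiv:1005.4987.
\bibitem{BD} Ei. Bannai and R. M. Damerell, Tight spherical designs I, J. Math. Soc. Japan 31 (1979).
\bibitem{BMV} Ei. Bannai, A. Munemasa and B. Venkov, The nonexistence of certain tight spherical designs, St. Petersburg Math. J. 16 (2005).
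\bibitem{B5} Et. Bannai, On antipodal Euclidean tight $(2e+1)$-designs, J. Algebraic Combin. 24 (2006).
\bibitem{B4} Et. Bannai, New examples of Euclidean tight 4-designs, European J. Combin. 30 (2009).
\bibitem{BW} M. A. Bennett and G. Walsh, Simultaneous quadratic equations with few or no solutions, Indag. Math. (N.S.) 11 (2000).
\bibitem{BNS} P. Boyvalenkov, H. Nozaki and N. Safaei, Rationality of the inner products of spherical $s$-distance $t$-designs for $t\geq2s-2$, $s\geq3$, arXiv:2204.00261.
\bibitem{DGS} P. Delsarte, J. M. Goethals and J. J. Seidel, Spherical codes and designs, Geom. Dedicata 6 (1977).
\bibitem{DS} P. Delsarte and J. J. Seidel, Fisher type inequalities for Euclidean $t$-designs, Linear Algebra Appl. 114/115 (1989).
\bibitem{H} D. G. Higman, Coherent configurations I, Geom. Dedicata 4 (1975).
\bibitem{LRS} D. G. Larman, C. A. Rogers and J. J. Seidel, On two-distance sets in Euclidean space, Bull. London Math. Soc. 9 (1977).
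\bibitem{L} W. Ljunggren, Einige Eigenschaften der Einheiten reeller quadratischer und rein-biquadratischer Zahlk\"orper, Skr. Norske Vid.-Akad. Oslo I (1936), no. 12.
\bibitem{MH} J. Milnor and D. Husemoller, Symmetric Bilinear Forms, Springer, 1973.
\bibitem{NV} G. Nebe and B. Venkov, On tight spherical designs, St. Petersburg Math. J. 24 (2013).
\bibitem{NS} A. Neumaier and J. J. Seidel, Discrete measures for spherical designs, eutactic stars and lattices, Indag. Math. 50 (1988).
\bibitem{N} H. Nozaki, A generalization of Larman-Rogers-Seidel's theorem, Discrete Math. 311 (2011).
\bibitem{Sh} M. Shinohara, Uniqueness of maximum three-distance sets in the three-dimensional Euclidean space, arXiv:1309.2047.
\bibitem{Su} S. Suda, Coherent configurations and triply regular association schemes obtained from spherical designs, J. Combin. Theory Ser. A 117 (2010).
\bibitem{Sup} D. Suprijanto, On tight Euclidean 6-designs: an experimental result, arXiv:1012.1946.
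\bibitem{SO} F. Sz\"oll\H{o}si and P. R. J. \"Osterg\aa rd, Constructions of maximum few-distance sets in Euclidean spaces, Electron. J. Combin. 27 (2020).
\bibitem{X} Z. Xu, Arithmetic nonexistence conditions for tight spherical 5-designs, arXiv:2609.36725.
\end{thebibliography}

\noindent 2020 Mathematics Subject Classification.

Primary: 05B30, Secondary: 05E30, 52C35, 65D32.\medskip

\noindent Key words and phrases.

Euclidean design, tight design, coherent configuration, few-distance set, equiangular lines

\end{document}
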